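\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pts}{Pts}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
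\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\pD}[1]{{}^{p}\!D^{\geq #1}}

\title{Syntactic presentations of the syntomic and fppf toposes have unbounded quantifier rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The big Zariski and \'etale toposes classify theories of local rings whose axioms ask for one element at a time. We prove that the syntomic topos and the fppf topos, over any nonzero base ring, have no presentation of this kind. Neither can be axiomatized in the language of rings with a bound on the nesting depth of existential quantifiers, even if infinitely many axioms are allowed.

For the syntomic topos, we show that the solvability of all flat systems of equations in $e$ unknowns does not imply the solvability of $e+1$ monic quadratic equations in $e+1$ unknowns. In particular, an algebraically closed local ring can have a non-split syntomic cover. Wraith's conjectural presentation of the fppf topos therefore does not present the syntomic topos either.

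For the fppf topos, we show that the hierarchy of quantifier ranks is strict at every level, and that it remains so when the whole theory of the syntomic topos is granted.

\tableofcontents

\section{Introduction}

Every Grothendieck topos classifies some geometric theory, so the real question about a particular topos is whether it classifies a simple one. Wraith \cite{wraith} proposed to answer this question for the toposes of algebraic geometry. The big Zariski topos classifies local rings \cite{hakim}, the big \'etale topos classifies separably closed local rings \cite{wraith}, and Hutzler \cite{hutzler} found a presentation of the big crystalline topos. The ring-theoretic axioms in these presentations ask for one new element at a time, such as an inverse or a root.

For the fppf topos, Wraith conjectured that the answer is the theory of \emph{algebraically closed local rings}, that is, local rings in which every nonconstant monic polynomial has a root. The conjecture is discussed in \cite[Section 21]{blechschmidt} and \cite[Section 4]{cln}, and the points of the topos are studied in \cite{gabber-kelly,schroeer}. Blechschmidt gave a presentation whose axioms require finite free algebras to have points. These axioms are systems of equations in arbitrarily many unknowns. Over a field the unknowns can be eliminated one after the other, and the question behind the conjecture is whether any form of elimination survives over a general local ring.

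If roots of monic polynomials should turn out to be insufficient, two repairs suggest themselves. One could pass to the syntomic topology, whose covers are local complete intersections, as the covers obtained by adjoining roots are. Or one could allow further axioms of some fixed shape, say all valid axioms in two unknowns. We show that both repairs fail, separately and in combination. We measure an axiom by its number of unknowns and, more generously, by its \emph{rank}, the nesting depth of its existential quantifiers. An axiom of rank two may already have any number of parameters and any number of unknowns.

Section~\ref{sec-syn} treats the syntomic topos. We construct an algebraically closed local ring over which a system
\[ x^2 = ax + by + c, \qquad y^2 = a'x + b'y + c' \]
has no solution (Corollary~\ref{cor-aic}). So the syntomic topology is not generated by Zariski covers and roots of monic polynomials. This is the lowest case of a hierarchy in which each additional unknown gives a stronger theory (Theorem~\ref{thm-unknowns}), and no bound on the rank suffices either (Theorem~\ref{thm-rank}). Section~\ref{sec-fppf} treats the fppf topos. Here each additional level of rank gives a stronger theory, even relative to the full theory of the syntomic topos (Theorem~\ref{thm-fppf}).

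The table collects these statements. Each holds for all $e \geq 1$, and in each row one may also grant all fppf-valid axioms with at most $e$ parameters.

\begin{center}\small
\begin{tabular}{l l l}
\toprule
Axioms granted & Axiom which does not follow & Theorem \\
\midrule
fppf-valid, at most $e$ unknowns & quadratic, $e+1$ unknowns (syntomic) & \ref{thm-unknowns} \\
fppf-valid, rank at most $e$ & cubic, $2^e$ unknowns (syntomic) & \ref{thm-rank} \\
the same, and all syntomic-valid & determinantal, $e+1$ unknowns (fppf) & \ref{thm-fppf} \\
\bottomrule
\end{tabular}
\end{center}

All three proofs follow one plan, set up in Section~\ref{sec-axioms}. We start from the generic instance of the last axiom and repeatedly adjoin solutions of the granted ones. Should the generic instance acquire a solution, we push an invariant of that solution down the tower by taking norms, until it reaches the bottom, where it cannot exist. The invariant survives each step because two branches of a granted axiom can be made to meet by setting few functions equal to zero, while two branches of the generic instance cannot.

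The closest earlier results in spirit concern Hilbert's thirteenth problem for entire algebraic functions, due to Khovanskii \cite{khovanskii}, Lin \cite{lin} and Abhyankar \cite{abhyankar}. They restrict the number of parameters of each step of a superposition, whereas our main concern is steps with arbitrarily many parameters. Section~\ref{sec-fppf} rests on the idea of the local Lefschetz theorems for Picard groups \cite{sga2,kollar,bhatt-dejong}. Further borrowed ideas are credited where they occur.

\section{Axioms and towers of finite algebras}
\label{sec-axioms}

\subsection{Background on flat toposes}

Fix a nonzero commutative ring $K$. For $\tau \in \{\Zar, \syn, \fppf\}$, let $\E_\tau$ be the topos of $\tau$-sheaves on the opposite of the category of finitely presented $K$-algebras. Recall that a ring map is syntomic if it is flat and finitely presented and its fibres are local complete intersections. We have $\E_\fppf \subseteq \E_\syn \subseteq \E_\Zar$, and $\E_\Zar$ classifies local $K$-algebras.

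A geometric sequent in the language of $K$-algebras is \emph{$\tau$-valid} if the structure sheaf of $\E_\tau$ fulfils it. Every $\syn$-valid sequent is $\fppf$-valid. By the duality between subtoposes and quotient theories \cite[Theorem 3.2.5]{caramello}, a quotient of the theory of $K$-algebras has the structure sheaf of $\E_\tau$ as its universal model if and only if it is syntactically equivalent to the theory $\TT_\tau$ of all $\tau$-valid sequents. We call such a quotient a \emph{ring-theoretic presentation} of $\E_\tau$.

We count the invertibility formula $\inv(t)$ as atomic, which only strengthens our results. By splitting the disjunctions in the antecedent and moving its bound variables into the context, any sequent can be replaced by sequents
\[ \phi \vdash_{a_1, \dots, a_d} \psi \]
in which $\phi$ is a finite conjunction of atomic formulas. From now on, \emph{axiom} means a sequent of this form. Such an axiom is $\tau$-valid if and only if, for every finitely presented $K$-algebra $P$ and every $a \in P^d$ satisfying $\phi$, there is a $\tau$-cover $(P \to P_j)_j$ such that $\psi(a)$ is true in each $P_j$.

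\begin{definition}
An axiom as above has
\begin{enumerate}[label=(\roman*)]
\item \emph{at most $e$ parameters} if $d \leq e$;
\item \emph{at most $e$ unknowns} if $\psi$ is a disjunction of formulas $\exists x_1, \dots, x_e.\ \theta$, with $\theta$ a finite conjunction of atomic formulas;
\item \emph{rank at most $e$} if the existential quantifiers in $\psi$ are nested at most $e$ deep.
\end{enumerate}
\end{definition}

Clearly (ii) implies (iii). The converse fails, as the consequent $\exists x. \bigwedge_{j=1}^n \exists y_j.\ \theta_j(x,y_j)$ shows. The axioms of algebraically closed local rings are $\syn$-valid and have at most one unknown.

\begin{remark}
It is essential to fix the language. If relation symbols for all subformulas are added by an extension by definitions, then any geometric theory can be axiomatized in rank one.
\end{remark}

\subsection{Steps}

Choose a homomorphism from $K$ to an algebraically closed field $k$. Let $A$ be a noetherian henselian local $k$-algebra which is a domain with residue field $k$. Let $\Omega$ be the integral closure of $A$ in an algebraic closure of its fraction field. It is a local domain. For every prime $\p$, monic polynomials over $\Omega/\p$ split, so $\Omega/\p$ is normal with algebraically closed fraction field.

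A \emph{finite algebra} will mean a local $A$-algebra which is finite as a module. Finite algebras are henselian with residue field $k$, all $A$-algebra maps between them are local, and they are closed under pushouts. We put $\Pts(B) = \Hom_A(B, \Omega)$.

A \emph{forest} is a finite partially ordered set in which the ancestors of each vertex form a chain. Roots have depth $1$, their children have depth $2$, and so on.

\begin{definition}
\label{def-step}
A map $B \to B'$ of finite algebras is a \emph{step} if there is a $B$-algebra map $B' \to C$ to a finite algebra $C$ which is free over $B$. Two points $s, s' \in \Pts(B')$ are \emph{siblings} if they agree on $B$. A step
\begin{enumerate}[label=(\roman*)]
\item is \emph{$e$-narrow} if for all siblings $s, s'$ there are $g_1, \dots, g_e \in \m_\Omega$ such that $s \equiv s'$ modulo every prime containing the $g_i$;
\item has \emph{height at most $e$} if $B' = B[x_v : v \in F]/I$ with all $x_v \in \m_{B'}$, where $F$ is a forest with no vertex of depth greater than $e$, and $I$ is generated by polynomials each of which involves only the variables of one chain;
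\item is \emph{syntomic} if $B'$ is syntomic over $B$.
\end{enumerate}
\end{definition}

Each of these classes of steps is stable under base change along maps $B \to B_1$ of finite algebras. Steps of bounded height will be handled by the following cut-and-paste argument, which is familiar from finite model theory.

\begin{lemma}
\label{lem-splice}
Let $B \to B'$ be as in (ii), and let $w, w' : B' \to \Lambda$ be ring maps which agree on $B$ and on the variables of depth at most $j$. Then there are ring maps $w = w_0, w_1, \dots, w_r = w'$, all agreeing on $B$ and on the variables of depth at most $j$, such that $w_{i-1}$ and $w_i$ differ in at most one variable of depth $j+1$.
\end{lemma}

\begin{proof}
Let $v_1, \dots, v_r$ be the vertices of depth $j+1$. Let $w_i$ agree with $w'$ on $v_1, \dots, v_i$ and their descendants, and with $w$ elsewhere. A chain meets at most one of the subtrees rooted at the $v_i$. So on the variables of any chain, $w_i$ coincides with $w$ or with $w'$, and it therefore respects the relations.
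\end{proof}

\begin{lemma}
\label{lem-branches}
Let $\Lambda = \Omega/\p$ and let $C$ be a $\Lambda$-algebra with basis $b_1, \dots, b_r$. There are $\Lambda$-algebra maps $t_1, \dots, t_r : C \to \Lambda$, unique up to order, such that the norm form factors as
\[ N_{C/\Lambda}\Bigl(\sum_i X_i b_i\Bigr) = \prod_{j=1}^r \sum_i X_i\, t_j(b_i). \]
Every $\Lambda$-algebra map $C \to \Lambda$ occurs in this list, and the list is compatible with base change along any ring map $\Omega/\p \to \Omega/\p'$.
\end{lemma}

We call $t_1, \dots, t_r$, listed with repetitions, the \emph{branches} of $C$.

\begin{proof}
Over the fraction field of $\Lambda$, take a composition series of $C$ as a module over itself. Its factors are given by algebra maps $t_j$ to that field, all such maps occur, and the norm is their product. The values of $t_j$ on $C$ are integral over $\Lambda$, so they lie in $\Lambda$. Uniqueness follows from unique factorization of polynomials over a field and from $t_j(1) = 1$. Uniqueness implies compatibility with base change.
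\end{proof}

\subsection{Constructing models}

\begin{lemma}
\label{lem-multisection}
Let $B$ be a noetherian henselian local $K$-algebra with residue field $k$. Let $\phi \vdash \psi$ be an $\fppf$-valid axiom and let $a \in B^d$ satisfy $\phi$. Then $\psi(a)$ is true in some local $B$-algebra $C$ which is finite free over $B$. If the axiom is $\syn$-valid, $C$ can be chosen syntomic over $B$.
\end{lemma}

\begin{proof}
Apply validity to the $K$-algebra freely generated by a tuple satisfying $\phi$, and base change to $B$. This gives a flat, finitely presented (respectively syntomic) $B$-algebra with nonempty closed fibre in which $\psi(a)$ is true. We now argue as in \cite[IV, 17.16.2]{ega}. Choose a closed Cohen--Macaulay point of the closed fibre and divide by lifts of a system of parameters at this point. The quotient is flat (respectively syntomic) near the point by \cite[IV, 11.3.8]{ega}, and it is quasi-finite there. Since $B$ is henselian, its local ring $C$ at the point is finite over $B$ \cite[IV, 18.5.11]{ega}.
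\end{proof}

Let $R$ be a local $A$-algebra which is integral over $A$. It is the filtered union of the finite algebras it contains. We say that $R$ is \emph{closed} under a step $B \to B'$ if every $A$-algebra map $B \to R$ extends to $B'$.

\begin{proposition}
\label{prop-axioms}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $R$ is closed under $e$-narrow steps, it satisfies all $\fppf$-valid axioms with at most $e$ unknowns or at most $e$ parameters.
\item If $R$ is closed under steps of height at most $e$, it satisfies all $\fppf$-valid axioms of rank at most $e$.
\item If $R$ is closed under syntomic steps, it satisfies all $\syn$-valid axioms.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a \in R^d$ satisfy $\phi$ and put $B = A[a] \subseteq R$. The inclusion is injective and local, so $\phi(a)$ is true in $B$. It suffices to find a step $B \to B'$ of the required kind with $\psi(a)$ true in $B'$. Let $C$ be as in Lemma~\ref{lem-multisection}. For (iii), take $B' = C$.

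For (ii), distribute the disjunctions in $\psi$ to the outside, which does not increase the rank, and choose a disjunct which is true in $C$. Give its bound variables distinct names $x_v$. The nesting of the quantifiers orders them into a forest of depth at most $e$, and each atomic subformula involves only the variables of one chain. Let $\xi_v \in C$ be witnesses. After translating the variables by constants from $k$, we may assume $\xi_v \in \m_C$. The characteristic polynomial $\chi_v \in B[X]$ of $\xi_v$ is then congruent to a power of $X$ modulo $\m_B$.

Let $B'$ be the quotient of $B[x_v : v \in F]$ by the equations occurring in the disjunct and by all $\chi_v(x_v)$. It maps to $C$, it is finite over $B$, and the $x_v$ are nilpotent in $B'/\m_B B'$. So $B'$ is local and $B \to B'$ is a step of height at most $e$. The subformulas $\inv(t)$ are true in $B'$ because $B' \to C$ is local. This proves (ii).

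If the axiom has at most $e$ unknowns, the same $B'$ has at most $e$ generators $x_v$ over $B$. The elements $s(x_v) - s'(x_v)$ show that the step is $e$-narrow.

Finally, let $d \leq e$. Let $B_0$ be the henselization of $k[a] \subseteq B$ at $\m_B \cap k[a]$. It maps to $B$, and $\phi(a)$ is true in it. Apply Lemma~\ref{lem-multisection} to $B_0$ to obtain $C_0$, and put $B' = B \otimes_{B_0} C_0$. This ring is local and finite free over $B$. Let $\bar a_i \in k$ be the residue of $a_i$, and let $s, s'$ be siblings. Modulo a prime containing all $s(a_i) - \bar a_i$, their restrictions to $C_0$ factor through $C_0/\m_{B_0} C_0$. This Artinian local $k$-algebra has only one $k$-algebra map to a given domain. So the step is $e$-narrow.
\end{proof}

The next construction is the usual one for algebraic closures; compare \cite[Section 5]{schroeer}.

\begin{proposition}
\label{prop-model}
Let $\mathcal{S}$ be a class of steps which is stable under base change. Suppose that some finite algebras are called \emph{marked}, subject to the following conditions.
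\begin{enumerate}[label=(\alph*)]
\item If $B$ is marked and there is a map $B \to B_1$, then $B_1$ is marked.
\item If $B \to B'$ is in $\mathcal{S}$ and $B'$ is marked, then $B$ is marked.
\item $A$ is not marked.
\end{enumerate}
Then there is a local $A$-algebra $R$, integral over $A$, which is closed under all steps in $\mathcal{S}$ and receives no map from a marked algebra.
\end{proposition}

\begin{proof}
Call a local integral $A$-algebra \emph{good} if it receives no map from a marked algebra. By (a) and (c), $A$ is good. Finite algebras are finitely presented over $A$, so filtered colimits of good algebras are good.

Let $R$ be good, let $B \to B'$ be in $\mathcal{S}$ and let $B \to R$ be given. Then $R \otimes_B B'$ is the filtered colimit of the finite algebras $B_1 \otimes_B B'$, where $B_1$ runs through the finite subalgebras of $R$ containing the image of $B$. If a marked algebra maps to it, then some $B_1 \otimes_B B'$ is marked by (a), and so $B_1$ is marked by (b). This is impossible, so $R \otimes_B B'$ is good.

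Up to isomorphism there is only a set of such data for a given $R$. By transfinite recursion we obtain a good $R \to R^+$ over which all of them have been extended. The colimit of $A \to A^+ \to A^{++} \to \cdots$ has the required properties.
\end{proof}

\section{The syntomic topos}
\label{sec-syn}

\subsection{Introduction}

In this section the generic instance is a system of monic equations, and the invariant to be pushed down the tower is a choice of one of its solutions. A choice cannot be pushed forward along a finite free map, but a formal linear combination of choices can. We will therefore work with linear combinations, and show that no averaging actually takes place.

\subsection{Monic systems}

\begin{definition}
Let $n \geq 1$ and $d > c \geq 1$. A \emph{monic system of type $(n,d,c)$} is a system of equations
\[ x_i^d = p_i(x_1, \dots, x_n), \qquad i = 1, \dots, n, \]
with polynomials $p_i$ of total degree at most $c$.
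\end{definition}

The algebra defined by such a system is free of rank $N = d^n$, with the monomials of degree less than $d$ in each variable as a basis. It is thus a syntomic cover. So the axiom that every monic system of type $(n,d,c)$ has a solution is $\syn$-valid, and it has $n$ unknowns.

Let $P$ be the polynomial ring over $k$ on the coefficients of the $p_i$. We give $x_i$ degree $1$ and the coefficient of a monomial of degree $j$ degree $d - j$. All these degrees are positive and the equations are homogeneous. Throughout this section, $A$ is the completion of $P$ at the origin, $Y$ is the finite algebra defined by the generic system over $A$, and
\[ \Sol(\Lambda) = \Hom_A(Y, \Lambda), \qquad \Gamma = \operatorname{Aut}_A(\Omega). \]
One of the systems $x_i^d = 1$ and $x_i^d = x_i$ has $N$ distinct solutions in $k$. So the generic system is generically \'etale and $\Sol(\Omega)$ has $N$ elements.

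Let $U_r$ be the reduced $k$-scheme parametrizing a system together with $r$ distinct solutions, in a given order. Let $S_r$ be the coordinate ring of its closure in the $r$-fold fibre power of the solution scheme over $\Spec P$, and put $\widehat S_r = S_r \otimes_P A$.

\begin{lemma}
\label{lem-monodromy}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $U_r$ is irreducible, then any $r$ distinct elements of $\Sol(\Omega)$ define an embedding $\widehat S_r \to \Omega$, and $\Gamma$ acts transitively on such $r$-tuples.
\item $U_2$ is irreducible.
\item For the type $(n,3,2)$, the group $\Gamma$ induces all permutations of $\Sol(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ring $S_r$ is a positively graded domain, finite over $P$. Hence $\widehat S_r$ is the product of its graded pieces, which is again a domain. A tuple of distinct solutions is a point of $U_r$ with values in the fraction field of $\Omega$, so it defines an $A$-algebra map $\widehat S_r \to \Omega$. The kernel is a prime lying over $0 \subseteq A$ in a domain finite over $A$, hence zero. Any two such embeddings differ by an element of $\Gamma$.

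(ii) Since $c \geq 1$, prescribing the values of a polynomial $p_i$ at two distinct points imposes two independent linear conditions. So $U_2$ is an affine bundle over the irreducible variety of pairs of distinct points of $\Aff^n$.

(iii) By (ii), the Galois group of the generic system over the fraction field of $P$ is $2$-transitive. We show that it contains a transposition. For $i < n$ take the equations $x_i^3 = 1$ or $x_i^3 = x_i$, whichever are separable. As the last equation take
\[ x_n^3 = x_n^2 + \lambda(x_1, \dots, x_{n-1}) \]
with $\lambda$ affine linear. The polynomial $X^3 - X^2 - u$ is separable for all but finitely many $u \in k$. So we can choose $\lambda$ to vanish at exactly one solution of the first $n-1$ equations and to give a separable polynomial at all the others. The resulting system has $N-2$ reduced solutions and one of length two.

The solution algebra over $P$ is a polynomial ring, since the constant terms of the $p_i$ can be eliminated. Over the completion of $P$ at the chosen system, it therefore splits into $N-2$ copies of the base and a regular local domain of rank two, which is generically \'etale. This gives a transposition. A $2$-transitive group containing a transposition is the full symmetric group. So $U_N$ is irreducible, and (i) applies.
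\end{proof}

\subsection{Weightings}

\begin{definition}
A \emph{weighting} $\mu$ of a finite algebra $B$ assigns to each $A$-algebra map $s : B \to \Omega/\p$, for every prime $\p$, a function $\mu(s) : \Sol(\Omega/\p) \to \QQ$ with sum $1$, such that
\[ \mu(f \circ s) = f_* \mu(s) \]
for all $A$-algebra maps $f : \Omega/\p \to \Omega/\p'$. Here $f_*$ denotes summation over fibres. In this section, $B$ is \emph{marked} if it has a weighting such that, for every $s \in \Pts(B)$, the function $\mu(s)$ is the indicator function of a single solution.
\end{definition}

The algebra $Y$ is marked, by assigning to $s$ its own indicator function. Condition (a) of Proposition~\ref{prop-model} is clear. Condition (c) holds because a marking of $A$ would single out a $\Gamma$-invariant solution, contrary to Lemma~\ref{lem-monodromy}. For condition (b) we use the following.

\begin{lemma}
\label{lem-transfer}
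Let $B \to B'$ be a step and let $\mu$ be a marking of $B'$ which takes equal values on siblings. Then $B$ is marked.
\end{lemma}

\begin{proof}
Choose $B' \to C$ with $C$ free of rank $r$ over $B$. For $s : B \to \Omega/\p$, let $t_1, \dots, t_r$ be the branches of $C \otimes_{B,s} \Omega/\p$, and put
\[ \mu_B(s) = \frac{1}{r} \sum_{j=1}^r \mu(t_j|_{B'}). \]
By Lemma~\ref{lem-branches} this is a weighting of $B$. For $\p = 0$, the points $t_j|_{B'}$ are siblings, so all summands are the same indicator function.
\end{proof}

\subsection{Counting unknowns}

The next lemma says that two distinct solutions cannot be made to coincide by fewer than $n$ equations. Its proof uses the classical device of restricting to a subvariety on which Krull's height theorem becomes effective.

\begin{lemma}
\label{lem-separate}
Let $y \neq y' \in \Sol(\Omega)$ and $g_1, \dots, g_e \in \m_\Omega$ with $e < n$. Then there is a prime $\p$ of $\Omega$ containing all $g_i$ such that $y \not\equiv y'$ modulo $\p$.
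\end{lemma}

\begin{proof}
Embed $\widehat S_2$ in $\Omega$ by means of $(y,y')$. For $u \in \Aff^n \setminus \{0\}$, the system $x_i^d = u_i^{d-1} x_i$ has the two distinct solutions $u$ and $0$. This family lies in $U_2$, so it defines a surjection $\widehat S_2 \to k[[u_1, \dots, u_n]]$ which sends the tuple $y - y'$ to $u$.

Choose a prime of the finite extension $\widehat S_2[g_1, \dots, g_e] \subseteq \Omega$ lying over the kernel. The quotient by this prime is a local domain finite over $k[[u]]$, so it has dimension $n$. By Krull's height theorem, it has a non-maximal prime containing the $g_i$. This prime lies over a non-maximal prime of $k[[u]]$, so it does not contain all $u_i$. Any prime $\p$ of $\Omega$ above it has the required property.
\end{proof}

\begin{theorem}
\label{thm-unknowns}
Let $e \geq 1$ and $d > c \geq 1$. There is a local $K$-algebra $R$ which satisfies all $\fppf$-valid axioms with at most $e$ unknowns or at most $e$ parameters, together with a monic system of type $(e+1,d,c)$ over $R$ which has no solution in $R$, nor in $R_\red$.
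\end{theorem}

\begin{proof}
Take $n = e+1$. Let $B \to B'$ be an $e$-narrow step and $\mu$ a marking of $B'$. Let $s, s'$ be siblings, with $g_1, \dots, g_e$ as in Definition~\ref{def-step}, and let $\mu(s)$ and $\mu(s')$ be the indicator functions of $y$ and $y'$. For every prime $\p$ containing the $g_i$ we have $s \equiv s'$, and hence $y \equiv y'$, modulo $\p$. So $y = y'$ by Lemma~\ref{lem-separate}, and $B$ is marked by Lemma~\ref{lem-transfer}.

Proposition~\ref{prop-model} now gives a ring $R$ closed under $e$-narrow steps, and it satisfies the stated axioms by Proposition~\ref{prop-axioms}. A solution of the generic system in $R_\red$ would give a map $Y \to B_\red$ for some finite subalgebra $B \subseteq R$. Then $B_\red$ would be marked, and so would $B$, which has the same maps to domains. This is impossible.
\end{proof}

\begin{corollary}
\label{cor-aic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
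\item There is an algebraically closed local $K$-algebra over which two monic quadratic equations in two unknowns have no common solution. The theory of algebraically closed local $K$-algebras presents neither $\E_\syn$ nor $\E_\fppf$.
\item For every prime $p$ there is a perfect, algebraically closed local $\mathbb{F}_p$-algebra over which some finite flat commutative group scheme of order $p^2$ has a nontrivial torsor.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $e = 1$, $d = 2$, $c = 1$. For (ii), take $K = \mathbb{F}_p$, $e = 1$, $d = p$, $c = 1$. The ring $R_\red$ is reduced and algebraically closed, hence perfect. The system has the form $x^{(p)} - Mx = b$ with a $2 \times 2$ matrix $M$. It defines a torsor under the kernel of the isogeny $x \mapsto x^{(p)} - Mx$ of $\mathbb{G}_a^2$.
\end{proof}

\subsection{Quantifier rank}

For steps of bounded height we have to pass to the zero locus of one function at a time, and find a smaller generic system there. We now use only the types $(n,3,2)$.

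\begin{lemma}
\label{lem-array}
Let $M \geq 3$. Any $M^2$ rational numbers with sum zero, not all zero, can be arranged in an $M \times M$ array such that some row sum and some column sum are nonzero.
\end{lemma}

\begin{proof}
Fill the array row by row in decreasing order. The first row then has positive sum. The first column dominates every other column entry by entry. So either its sum is positive and we are done, or all column sums vanish and all rows are constant, with values $c_1 \geq \dots \geq c_M$ and $c_1 > c_M$. In that case exchange the entries in positions $(1,1)$ and $(M,2)$. The first column now has sum $c_M - c_1 \neq 0$. The sums of the first and last row differ by $(M-2)(c_1 - c_M) \neq 0$.
\end{proof}

\begin{definition}
A \emph{generic subsystem of size $m$} is a pair $(\p, J)$, consisting of a prime of $\Omega$ and a set $J$ of $m$ indices, with the following properties. Modulo $\p$, the equations with index in $J$ involve only the unknowns with index in $J$. Moreover, $\Omega/\p$ is an integral extension of the power series ring over $k$ on the coefficients of this subsystem, and in particular contains that ring.
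\end{definition}

In this situation, $\Omega/\p$ with the subsystem is isomorphic to the ring $\Omega$ for the type $(m,3,2)$ with its generic system. A function on $\Sol(\Omega/\p)$ has a \emph{marginal} on the solutions of the subsystem, obtained by summing over the other unknowns.

\begin{lemma}
\label{lem-restrict}
Let $(\p, J)$ be a generic subsystem of size $2m$. Let $\nu$ be a nonzero $\QQ$-valued function with sum zero on its set of solutions in $\Omega/\p$, and let $g \in \m_\Omega$. Then there is a generic subsystem $(\p', J')$ of size $m$, with $\p' \supseteq \p + (g)$ and $J' \subseteq J$, such that $\nu$ has nonzero pushforward to the solutions of that subsystem in $\Omega/\p'$.
\end{lemma}

\begin{proof}
We may assume that $\p = 0$ and $J = \{1, \dots, n\}$ with $n = 2m$. Divide $J$ into two halves. Let $A'' = k[[\alpha, \beta]]$ be the quotient of $A$ in which the system falls apart into two generic systems, one for each half, with coefficient lists $\alpha$ and $\beta$ of equal length $q$. Choose a prime $\q$ of $\Omega$ over the kernel of $A \to A''$.

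The set $\Sol(\Omega/\q)$ is an $M \times M$ array with $M = 3^m$. The reduction map $\Sol(\Omega) \to \Sol(\Omega/\q)$ is surjective by Lemma~\ref{lem-branches}, hence bijective. Replacing $\q$ by a $\Gamma$-conjugate changes this bijection by an arbitrary permutation, by Lemma~\ref{lem-monodromy}~(iii). By Lemma~\ref{lem-array}, we may therefore assume that both marginals of $\nu$ are nonzero.

Let $g_0 \in \m_{A''}$ be the constant term of the minimal polynomial of $g \bmod \q$ over the normal domain $A''$. If a prime $\p_0$ of $A''$ contains $g_0$, then $(\p_0, g)$ is a prime of $A''[g]$ over $\p_0$. So there is a prime $\p' \supseteq \q + (g)$ of $\Omega$ over $\p_0$. We choose $\p_0$ as follows.

If $g_0 \in (\alpha)$, let $\p_0 = (\alpha)$ and let $J'$ be the second half. Otherwise, extend $g_0(0,\beta)$ to a system of parameters of $k[[\beta]]$ by elements $h_2, \dots, h_q$. Then $A''/(g_0, h_2, \dots, h_q)$ is finite over $k[[\alpha]]$ and has dimension at least $q$. Let $\p_0$ define a component of dimension $q$, so that $k[[\alpha]] \to A''/\p_0$ is finite and injective, and let $J'$ be the first half.

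In both cases $(\p', J')$ is a generic subsystem. It has $M$ solutions modulo $\q$ and also modulo $\p'$, so reduction is a bijection between these two sets. The corresponding marginal of $\nu$ therefore stays nonzero.
\end{proof}

\begin{theorem}
\label{thm-rank}
Let $e \geq 1$. There is a local $K$-algebra which satisfies all $\fppf$-valid axioms of rank at most $e$ or with at most $e$ parameters, and over which a monic system of type $(2^e, 3, 2)$ has no solution.
\end{theorem}

\begin{proof}
Take $n = 2^e$. By Lemma~\ref{lem-transfer} and Propositions~\ref{prop-axioms} and~\ref{prop-model}, it suffices to prove the following: if $B \to B'$ is $e$-narrow or has height at most $e$, then every weighting $\mu$ of $B'$ takes equal values on siblings. Suppose that $s, s'$ are siblings with $\nu = \mu(s) - \mu(s') \neq 0$.

If the step is $e$-narrow, apply Lemma~\ref{lem-restrict} to $g_1, \dots, g_e$ in turn. We obtain a prime containing all $g_i$ modulo which $\nu$ has nonzero pushforward. But $s \equiv s'$ modulo this prime, a contradiction.

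Now let the step have height at most $e$. For $j = 0, \dots, e$ we construct a generic subsystem $(\p, J)$ of size $2^{e-j}$ and two $A$-algebra maps $w, w' : B' \to \Omega/\p$ such that
\begin{itemize}
\item $w$ and $w'$ agree on $B$ and on all variables of depth at most $j$, and
\item $\mu(w)$ and $\mu(w')$ have different marginals on the subsystem.
\end{itemize}
For $j = 0$ take the whole system and $s, s'$. Suppose the data are given for some $j < e$. In the sequence of Lemma~\ref{lem-splice}, two consecutive maps have different marginals. Replacing $w, w'$ by these, we may assume that they agree on all variables of depth $j+1$ except possibly one, say $x_v$. Apply Lemma~\ref{lem-restrict} to the difference of the marginals and to a lift $g$ of $w(x_v) - w'(x_v)$. Reducing $w$ and $w'$ modulo $\p'$ gives the data for $j+1$.

For $j = e$ the first condition says $w = w'$, which contradicts the second.
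\end{proof}

\section{The fppf topos}
\label{sec-fppf}

\subsection{Introduction}

To separate the fppf topos from the syntomic one, we need an invariant which also survives syntomic steps with any number of unknowns. Weightings cannot serve, since the generic instance of the last section is itself syntomic. We use line bundles on punctured spectra. The model for this is Grothendieck's theorem that a complete intersection local ring of dimension at least four has no nontrivial line bundles on its punctured spectrum \cite[Expos\'e XI]{sga2}. Our towers are not complete intersections, and not even Cohen--Macaulay, so we need a relative statement. We obtain it from $\ell$-adic cohomology.

\subsection{Binary forms}

\begin{definition}
The axiom $(\Det_n)$ states that for all $a_0, \dots, a_{n+1}$ there are $z_1, \dots, z_n$ such that all $2 \times 2$ minors of
\[ \begin{pmatrix}
a_0 & z_1 & \cdots & z_{n-1} & z_n \\
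a_1 - z_1 & a_2 - z_2 & \cdots & a_n - z_n & a_{n+1}
\end{pmatrix} \]
vanish.
\end{definition}

A factorization $\sum_j a_j X^j = (u + vX) \sum_j q_j X^j$ gives a solution, whose two rows are $(u q_j)_j$ and $(v q_j)_j$. The algebra defined by these equations is the classical ring of a binary form; see \cite{wood}.

\begin{lemma}
\label{lem-det}
The equations of $(\Det_n)$ define a free $\ZZ[a_0, \dots, a_{n+1}]$-algebra of rank $n+1$. In particular, $(\Det_n)$ is $\fppf$-valid.
\end{lemma}

\begin{proof}
Modulo the $a_j$, the minors give $z_i z_j = z_{i-1} z_{j+1}$ for $1 \leq i \leq j \leq n$, where $z_0 = z_{n+1} = 0$. So all products $z_i z_j$ vanish there. By the graded Nakayama lemma, $1, z_1, \dots, z_n$ generate the algebra as a module. The $n+1$ linear factors of the generic polynomial give $n+1$ distinct solutions, so the generic rank is at least $n+1$. The generators are therefore a basis.
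\end{proof}

Throughout this section, $A$ is the henselization of $k[a_0, \dots, a_{n+1}]$ at the origin, $D = n+2$ is its dimension, and $Y$ is the finite algebra defined by $(\Det_n)$. For a scheme $X$ over $A$, let $X^\circ$ be the preimage of the punctured spectrum of $A$. On $(\Spec Y)^\circ$ the matrix has rank exactly one, since each $a_j$ is a sum of entries. Its columns span a line subbundle $L_Y \subseteq \mathcal{O}^2$.

Let $G$ be the homogeneous coordinate ring of $(\PP^1)^{n+1}$ in its Segre embedding, with coordinates $[u_i : v_i]$ on the factors. The coefficients of $\prod_i (u_i + v_i X)$ are elements of degree one without a common zero. They make $G$ a finite extension of $k[a_0, \dots, a_{n+1}]$. The ring $G \otimes A$ is the henselization of $G$ at the vertex. It is a domain, since the completion of a positively graded domain is one. We fix an $A$-embedding of it into $\Omega$ and call its spectrum $T_0$.

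The $n+1$ linear factors give distinct points $y_1, \dots, y_{n+1} \in \Pts(Y)$, defined over $T_0$. By Lemma~\ref{lem-det} there are no others. The bundle $y_i^* L_Y$ on $T_0^\circ$ is the pullback of $\mathcal{O}(-1)$ from the $i$-th factor $\PP^1$.

\subsection{Background on local cohomology}

Fix a prime $\ell$ invertible in $k$ and trivialize Tate twists. The spectrum of a finite algebra is the henselization of a $k$-scheme of finite type at a closed point. Any finite diagram of such spectra, with line bundles on their punctured parts, comes from schemes of finite type. We apply the theory of constructible $\QQ_\ell$-complexes to such models without further mention. We need three facts about the middle perverse $t$-structure \cite{bbd}.

\begin{enumerate}[label=(P\arabic*)]
\item Let $T$ be integral of dimension $D$, with dualizing complex $\omega_T$, and put $\KK_T = \omega_T[-2D]$. Then $\KK_T \in \pD{D}$, by duality from $\QQ_\ell[D] \in {}^{p}\!D^{\leq 0}$. There is a fundamental class $[T] \in H^0(T, \KK_T)$, which trivializes $\KK_T$ on the smooth locus. For a finite surjection $\rho : T' \to T$ of integral schemes, $\rho_*[T'] = (\deg \rho)[T]$.
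\item If $\KK \in \pD{r}$ on $X$, then its pullback to $X \times \Aff^m$ lies in $\pD{r+m}$ \cite[4.2.4]{bbd}. Its restriction to the zero locus of one function lies in $\pD{r-1}$, because extension by zero along an affine open immersion is $t$-exact \cite[4.1.3]{bbd}.
\item If $\KK \in \pD{r}$ on $X$ and $x$ is a closed point, then $H^i_x(X, \KK) = 0$ for $i < r$. So if $X$ is henselian local with closed point $x$, the restriction map
\[ H^2(\KK_x) = H^2(X, \KK) \to H^2(X \setminus \{x\}, \KK) \]
is injective for $r \geq 3$ and bijective for $r \geq 4$.
\end{enumerate}

A line bundle $L$ on $(\Spec \Omega)^\circ$ is defined over $T^\circ$, where $T$ is the spectrum of some finite subalgebra of $\Omega$ containing $G \otimes A$. Let $\rho : T \to T_0$ be the projection. Since $T_0^\circ$ is pro-\'etale over the smooth punctured cone, we can define
\[ \cl(L) = \frac{1}{\deg \rho}\, \rho_*\bigl(c_1(L) \cdot [T]\bigr) \in H^2(T_0^\circ, \KK_{T_0}) = H^2(T_0^\circ, \QQ_\ell). \]
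By the projection formula, this does not depend on $T$. It is additive in $L$, and it equals $c_1(L)$ if $L$ comes from $T_0^\circ$.

\subsection{Unbounded rank over the syntomic topos}

In this section, a finite algebra $B$ is \emph{marked} if there is a line bundle $L$ on $(\Spec B)^\circ$ with $\cl(s^* L) \neq 0$ for all $s \in \Pts(B)$. Condition (a) of Proposition~\ref{prop-model} is clear. Condition (c) holds because $A$ is regular, so that all line bundles on its punctured spectrum are trivial.

\begin{lemma}
\label{lem-Y-marked}
The algebra $Y$ is marked.
\end{lemma}

\begin{proof}
The blow-up of the closed point of $T_0$ has exceptional divisor $E = (\PP^1)^{n+1}$, with normal bundle $\mathcal{O}(-1, \dots, -1)$. By proper base change its second cohomology is $H^2(E, \QQ_\ell)$, which has the basis $h_1, \dots, h_{n+1}$ coming from the factors. By the Gysin sequence, the kernel of the restriction to $T_0^\circ$ is spanned by $h_1 + \dots + h_{n+1}$. So $\cl(y_i^* L_Y) = -h_i \neq 0$ for all $i$.
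\end{proof}

\begin{lemma}
\label{lem-siblings}
Let $e \geq 1$ and $D \geq e+3$. Let $B \to B'$ be a step which is $e$-narrow, of height at most $e$, or syntomic. For every line bundle $L$ on $(\Spec B')^\circ$ and all siblings $s, s'$, we have $\cl(s^* L) = \cl(s'^* L)$.
\end{lemma}

\begin{proof}
Let $T$ be the spectrum of a finite subalgebra of $\Omega$ containing $G \otimes A$ and the images of $s$ and $s'$. In the narrow case, let it also contain the $g_i$. Let $t$ be its closed point, and put $\KK = \KK_T$ and $H = H^2(\KK_t)$.

Let $V \subseteq T$ be the closed subscheme defined by $j$ elements of the maximal ideal. By (P1) and (P2), we have $\KK|_V \in \pD{D-j}$. By (P3), the map
\[ H = H^2(V, \KK|_V) \to H^2(V^\circ, \KK|_V) \]
is injective for $j \leq e$ and bijective for $j \leq e-1$. For $j \leq e-1$ and an $A$-morphism $w : V \to \Spec B'$, let $\val(w) \in H$ be the preimage of $c_1(w^* L) \cdot [T]|_{V^\circ}$. Injectivity gives two rules, where $V' \subseteq V$ is a second such subscheme.
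\begin{enumerate}[label=(\arabic*)]
\item If $V'$ is defined by at most $e-1$ elements, then $\val(w|_{V'}) = \val(w)$.
\item If $V'$ is defined by at most $e$ elements and $w, w'$ agree on $V'_\red$, then $\val(w) = \val(w')$.
\end{enumerate}
It suffices to show that $\val(s) = \val(s')$, for $V = T$.

If the step is $e$-narrow, this is rule (2).

Let the step have height at most $e$. We claim that if $V$ is defined by $j \leq e-1$ elements, and $w, w' : V \to \Spec B'$ agree on $B$ and on the variables of depth at most $j$, then $\val(w) = \val(w')$. We use descending induction on $j$. By Lemma~\ref{lem-splice}, we may assume that $w$ and $w'$ differ in at most one variable $x_v$ of depth $j+1$. Let $V' \subseteq V$ be the zero locus of $w(x_v) - w'(x_v)$. On $V'$ the two maps agree on all variables of depth at most $j+1$. If $j+1 = e$, they are equal on $V'$ and rule (2) applies. Otherwise we use rule (1) and the induction hypothesis. The case $j = 0$ of the claim is what we need.

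Finally, let the step be syntomic. Let $\pi : Z \to T$ be the base change of $\Spec B' \to \Spec B$ along the common restriction of $s$ and $s'$. The scheme $Z$ is henselian local. Near its closed point it is defined by $m$ equations in $T \times \Aff^m$, for some $m$. So $\pi^* \KK \in \pD{D}$ by (P2). As $D \geq 4$, the class $c_1(L) \cdot \pi^*[T]$ on $Z^\circ$ extends to a class
\[ \beta \in H^2(Z, \pi^* \KK) = H. \]
The points $s$ and $s'$ define sections of $\pi$. Pullback along either section is the identity of $H$, since both groups are computed on the stalk at the closed point. Hence $\val(s) = \beta = \val(s')$.
\end{proof}

\begin{theorem}
\label{thm-fppf}
Let $e \geq 1$. There is a local $K$-algebra which satisfies all $\syn$-valid axioms, and all $\fppf$-valid axioms of rank at most $e$ or with at most $e$ parameters, but which does not satisfy $(\Det_{e+1})$.
\end{theorem}

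\begin{proof}
Take $n = e+1$, so that $D = e+3$. Let $\mathcal{S}$ consist of the three kinds of steps in Lemma~\ref{lem-siblings}. We check condition (b) of Proposition~\ref{prop-model}. Let $B \to B'$ be in $\mathcal{S}$ and let $L$ be a line bundle marking $B'$. Choose $B' \to C$ with $C$ free of rank $r$ over $B$. Pull $L$ back to $(\Spec C)^\circ$, and let $L_B$ be its norm to $(\Spec B)^\circ$ \cite[II, 6.5]{ega}.

Let $s \in \Pts(B)$ and let $t_1, \dots, t_r$ be the branches of $C \otimes_{B,s} \Omega$. The transition functions of $L_B$ are the norms of those of $L$. So Lemma~\ref{lem-branches} gives $s^* L_B \cong \bigotimes_j t_j^* L$. The $t_j$ restrict to siblings on $B'$, and Lemma~\ref{lem-siblings} gives
\[ \cl(s^* L_B) = r \cdot \cl(t_1^* L) \neq 0. \]
Thus $B$ is marked.

The ring $R$ provided by Proposition~\ref{prop-model} satisfies the stated axioms by Proposition~\ref{prop-axioms}. It receives no map from $Y$ by Lemma~\ref{lem-Y-marked}, so it does not satisfy $(\Det_{e+1})$.
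\end{proof}

\subsection{Consequences for presentations and for topologies}

\begin{corollary}
\label{cor-presentations}
Every ring-theoretic presentation of $\E_\syn$ or of $\E_\fppf$ contains, for each $e \geq 1$, an axiom which has rank greater than $e$ and more than $e$ parameters. In the case of $\E_\fppf$, this axiom can be chosen not to be $\syn$-valid.
\end{corollary}

\begin{proof}
All axioms of such a presentation are $\fppf$-valid. If the assertion failed, the ring of Theorem~\ref{thm-rank}, respectively of Theorem~\ref{thm-fppf}, would be a model of the presentation. It would then be a model of $\TT_\syn$, respectively of $\TT_\fppf$, which it is not.
\end{proof}

\begin{corollary}
For $e \geq 1$, let $\tau_e$ be the topology generated by the Zariski covers and by the finite free algebras of positive rank which can be generated by $e$ elements.
\begin{enumerate}[label=(\roman*)]
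\item Some finite syntomic cover with $e+1$ generators is not a $\tau_e$-cover.
\item Some finite free cover with $e+1$ generators is not a cover for the topology generated by $\tau_e$ and the syntomic topology.
\end{enumerate}
\end{corollary}

\begin{proof}
Given a ring $R$, consider the families $(P \to P_j)_j$ such that every $K$-algebra map $P \to R$ extends to some $P_j$. This condition is stable under base change and composition, so it passes from generating covers to all covers. It holds for Zariski covers if $R$ is local. For a finite free algebra with $e$ generators, it is an $\fppf$-valid axiom with $e$ unknowns. For a syntomic cover, it is a $\syn$-valid axiom. Now apply Theorems~\ref{thm-unknowns} and~\ref{thm-fppf} to the universal monic quadratic system and to the algebra of Lemma~\ref{lem-det}.
\end{proof}

\begin{remark}
Theorems~\ref{thm-unknowns} and~\ref{thm-fppf} are sharp, since the axioms which fail have exactly $e+1$ unknowns. We do not know whether $2^e$ in Theorem~\ref{thm-rank} can be replaced by $e+1$. We also leave open what happens for axioms which use a bounded number of names for their bound variables, but reuse these names at unbounded depth.
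\end{remark}

\end{document}
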